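\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{Maximum Ky Fan $p$-$k$ norms of graphs\\ up to an exponentially small error}
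\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the largest possible value of
$$
S_{p,k}(G)=\left(\sum_{i=1}^k\sigma_i(G)^p\right)^{1/p},\qquad 1\le p<2,
$$
where $\sigma_1(G)\ge\cdots\ge\sigma_n(G)$ are the singular values of a graph
of large order $n$. A second-moment argument bounds $S_{p,k}(G)/n$ in terms of
the edge density. We prove that this bound is attained up to an error that is
exponentially small in $k$. This holds for every large $k$, at every density
bounded away from $0$ and $1$, and for all $p$ simultaneously. In particular,
the maximum Ky Fan $k$-norm of a graph of large order $n$ is
$\bigl(\frac{1+\sqrt k}{2}-O(e^{-ck})\bigr)n$. The earlier constructions for
general $k$ left an error in the coefficient that did not tend to zero. For
every fixed $p\in[1,2)$ we determine the normalized maximum of $S_{p,k}$ to
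the same accuracy. An arithmetic lower bound shows that the error term is best
possible apart from a factor $\log k$ in the exponent.
\end{abstract}
\noindent\textbf{MSC} 05C50, 05C35, 15A18, 15A60.\\
\textbf{Keywords:} Ky Fan norm; Ky Fan $p$-$k$ norm; Singular value; Extremal graph; Randomized rounding.

\section{Introduction}\label{sec:introduction}

Throughout, $G$ is a simple graph of order $n$ and size $m$, and
$\sigma_1(G)\ge\cdots\ge\sigma_n(G)$ are the moduli of the eigenvalues of its
adjacency matrix $A$. Following Lin~\cite{Lin2026}, we write
\[
 S_{p,k}(G)=\left(\sum_{i=1}^k\sigma_i(G)^p\right)^{1/p}
 \qquad(p\ge1,\ 1\le k\le n).
\]
The choice $p=1$ gives the Ky Fan $k$-norm, and $S_{1,n}(G)$ is the graph
energy. Let $M_{p,k}(n)$ be the maximum of $S_{p,k}$ over the graphs of order
$n$, and let $M_{p,k}(n,m)$ be the maximum over those of size $m$. The limit
\[
 \mathfrak m_{p,k}=\lim_{n\to\infty}\frac{M_{p,k}(n)}n
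\]
exists~\cite[Proposition~2.8]{Lin2026}. Nikiforov~\cite{Nik2011} asked for the
value of $\mathfrak m_{1,k}$, which he denoted by $\xi_k$, and
Lin~\cite[Problem~7.1]{Lin2026} posed the problem for all $1\le p<2$.

The known upper bounds come from the identity $\sum_i\sigma_i^2=2m$. Put
\[
 F_{p,k}(\tau)=\tau^p+(k-1)^{1-p/2}[\tau(1-\tau)]^{p/2},\qquad
 C_{p,k}=\max_{0\le\tau\le1}F_{p,k}(\tau)^{1/p}.
\]
For $1\le p<2$ and $k\ge2$, the maximum is attained at a single point
$\tau_{p,k}\in(1/2,1)$. By \cite[Theorems~2.1 and~2.3]{Lin2026},
\begin{equation}\label{eq:upper}
 \frac{M_{p,k}(n,m)}n\le F_{p,k}(\tau)^{1/p}\quad
 \text{if }\tau=\frac{2m}{n^2}\ge\frac1k,
 \qquad\text{and}\qquad \mathfrak m_{p,k}\le C_{p,k}.
\end{equation}
Since $C_{1,k}=(1+\sqrt k)/2$, this contains Nikiforov's
bound~\cite{Nik2011}, which in turn extends the energy bound of Koolen and
Moulton~\cite{KoolenMoulton2001} and an eigenvalue bound of
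Mohar~\cite{Mohar2009}. Equality in the first part of~\eqref{eq:upper} requires
the normalized singular values $\sigma_i/n$ to be
\begin{equation}\label{eq:flat}
 \tau,\ \underbrace{s,\ldots,s}_{k-1},\ 0,\ldots,0,
 \qquad\text{where}\quad s=\sqrt{\frac{\tau(1-\tau)}{k-1}}.
\end{equation}
This is the spectrum of a blowup of a symmetric design with $k$ points and
density $\tau$. Such designs are scarce, and matching constructions have been
found only for special parameters.

Nikiforov~\cite{Nik2015} adapted a method of Kharaghani~\cite{Kharaghani1985}
to obtain $\mathfrak m_{1,k}=C_{1,k}$ when $k$ is a square. Lin
\cite[Theorem~1.1]{Lin2026} showed that, for each $k\ge4$, Tur\'an graphs attain
$C_{p,k}$ at one particular exponent. The value
$\mathfrak m_{1,2}=2/\sqrt3<C_{1,2}$ follows from the work of Breen,
Riasanovsky, Tait and Urschel~\cite{Breen2022} on the spread. For general $k$,
the lower bounds in~\cite{Nik2011,Nik2015} fall short of $(1+\sqrt k)/2$ by an
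amount that does not tend to zero. We show that the spectrum~\eqref{eq:flat}
can be approximated with exponential accuracy, and that no arithmetic condition
on $k$ or $\tau$ is needed.

\begin{theorem}\label{main:size}
For every $\eps\in(0,1/2)$ there are $c>0$ and $k_0$ with the following
property. Let $k\ge k_0$, let $n$ be sufficiently large in terms of $k$ and
$\eps$, and suppose that $\tau=2m/n^2\in[\eps,1-\eps]$. Then some graph of order
$n$ and size $m$ satisfies
\begin{equation}\label{eq:main-spectrum}
 \left(\frac{\sigma_1}n-\tau\right)^2
 +\sum_{i=2}^k\left(\frac{\sigma_i}n-s\right)^2
 +\sum_{i>k}\left(\frac{\sigma_i}n\right)^2\le e^{-ck}.
\end{equation}
Moreover, for all $1\le p<2$,
\begin{equation}\label{eq:main-size}
 F_{p,k}(\tau)^{1/p}-e^{-ck}\le\frac{M_{p,k}(n,m)}n\le F_{p,k}(\tau)^{1/p}.
\end{equation}
\end{theorem}

When only the order is prescribed, we estimate the deficit
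$C_{p,k}-\mathfrak m_{p,k}$ from both sides. Let $\mathcal Q_k$ be the set of
rational numbers with denominator at most $k^{k/2}$.

\begin{theorem}\label{main:order}
There are absolute constants $c>0$ and $k_0$ such that, for $k\ge k_0$ and
$1\le p\le2-2/\log k$,
\begin{equation}\label{eq:main-order}
 5^{-k}\dist\bigl(1/\tau_{p,k},\mathcal Q_k\bigr)^2
 \le C_{p,k}-\mathfrak m_{p,k}\le e^{-ck}.
\end{equation}
In particular, $\mathfrak m_{1,k}=\frac12(1+\sqrt k)-O(e^{-ck})$.
\end{theorem}

Every fixed $p\in[1,2)$ lies in this range once $k$ is large. The upper
estimate in~\eqref{eq:main-order} is the main assertion. The lower one shows
that there is little room to improve it.

\begin{corollary}\label{main:sharp}
For almost every $p\in[1,2)$ and all sufficiently large $k$, depending on $p$,
\[
 k^{-3k}\le C_{p,k}-\mathfrak m_{p,k}\le e^{-ck}.
\]
The same holds for $p=1$ and all sufficiently large nonsquare $k$. In these
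cases the deficit is $\exp(-k^{1+o(1)})$.
\end{corollary}

Singular values behave quite differently here from eigenvalues in algebraic
order. Sivashankar, Tang and Wakhare~\cite{STW2026} showed that the normalized
sum of the $k$ largest eigenvalues stays below $(1+\sqrt k)/2$ by at least a
constant multiple of $k^{-1/2}$.

Our construction starts from a weighted graph with edge weights in $[0,1]$ and
about $\sqrt k$ nontrivial eigenvalues, all equal to $\pm s$. We cut its
fractional part into rectangles and round each rectangle to zeros and ones, so
that all new eigenvalues are again $\pm s$. Assembling a matrix from blocks
with mutually orthogonal row spaces is the idea behind the constructions
in~\cite{Kharaghani1985,Nik2015}. What is new is a supply of blocks with
arbitrary real density. A block of rank $r$ has error $e^{-cr}$, so we must
also arrange that all blocks of small rank are exact. The blocks are built with
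two devices from signal processing: triangular dither~\cite{GrayStockham1993}
and noise shaping with geometric weights~\cite{ChouGunturk2016}.

Section~\ref{sec:vectors} constructs the random binary vectors that form the
rows of the blocks. Section~\ref{sec:kernels} assembles the blocks, and
Section~\ref{sec:graphs} passes to graphs. Section~\ref{sec:deficit} proves the
lower bounds for the deficit. We end with open problems in
Section~\ref{sec:questions}.

\section{Binary random vectors with prescribed covariance}\label{sec:vectors}

We use $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the
Frobenius norm, and $\|\cdot\|_\infty$ for the largest absolute row sum of a
matrix. Standard basis vectors are denoted by $\mathbf e_j$. All random vectors
take finitely many values.

\subsection{Two rounding tools}

The first lemma combines the two quantization devices mentioned above.

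\begin{lemma}\label{lem:shaping}
Let $B$ be a real lower triangular matrix with unit diagonal, and let $x$ be a
real vector. There is a random vector $\zeta$ with entries in $[-3/2,3/2]$ such
that $x+B\zeta$ has integer entries, $\E\zeta=0$ and $\Cov\zeta=I/4$.
\end{lemma}
\begin{proof}
Write a real number $y$ as $a+u$, with $a\in\Z$ and $|u|\le1/2$. Round $y$ to
$a-1$, $a$ or $a+1$ with respective probabilities
\[
 \tfrac12(\tfrac12-u)^2,\qquad \tfrac34-u^2,\qquad \tfrac12(\tfrac12+u)^2.
\]
The result has mean $y$ and variance $1/4$. Once
$\zeta_1,\ldots,\zeta_{j-1}$ are chosen, round
$y=x_j+\sum_{i<j}B_{ji}\zeta_i$ in this way, and let $\zeta_j$ be the result
minus $y$. Given the earlier coordinates, $\zeta_j$ has mean zero and variance
$1/4$.
\end{proof}

\begin{lemma}\label{lem:bounded}
If $E$ is symmetric and $\|E\|_\infty\le1/2$, there is a random vector with
entries in $[-2,2]$, mean zero and covariance $I-E$.
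\end{lemma}
\begin{proof}
The binomial series gives $\|(I-E)^{1/2}\|_\infty\le2$. Apply $(I-E)^{1/2}$ to a
vector of independent uniform signs.
\end{proof}

\subsection{Covariances proportional to a projection}

A \emph{frame of rank $r$} is a pair $(\nu,\Pi)$, where $\nu\in\R^N$ is a
positive probability vector and $\Pi$ is an orthogonal projection of rank $r$
that annihilates $v=(\sqrt{\nu_i})_i$. The frame \emph{realizes $\pi$ with error
$\delta$} if there is a random vector $a\in\{0,1\}^N$, with $\E a_i=\pi$ for all
$i$, such that the vector $y=\bigl(\sqrt{\nu_i}\,(a_i-\pi)\bigr)_i$ satisfies
\[
 \|\E yy^T-\lambda\Pi\|_F\le\lambda\delta,\qquad
 \lambda=\frac{\pi(1-\pi)}r.
\]

\begin{proposition}\label{prop:frames}
For every $\eps\in(0,1/2)$ there are $c>0$, $r_0$ and $t_0$ such that the
following statements hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each $r\ge r_0$, a single frame of rank $r$ realizes every
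$\pi\in[\eps,1-\eps]$ with error $e^{-cr}$.
\item Let $t\ge t_0$ be an integer and let $4t^3\le\eps r$. If
$\pi\in[\eps,1-\eps]$ and $t(r+1)\pi\in\Z$, then some frame of rank $r$ realizes
$\pi$ with error zero.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an integer $t_0\ge384/\eps$ such that $10\sqrt t+12\le\eps t$ for
$t\ge t_0$. In case~(i), put $t=t_0$ and $L=\lfloor\eps r/(8t)\rfloor$. In
case~(ii), put $L=0$. Let $J=t^2+L$. In both cases $2tJ\le\eps r/2$, provided
$r_0$ is large.

We first define the frame. Let $u_j=1$ for $j\le t^2$, and define $u_j>0$ for
the remaining $j\le J$ by
\[
 u_{t^2+i}^2=\frac{2^{-i}}{1-2^{-L}}\qquad(1\le i\le L).
\]
Put $\eta_j=u_j^2/(2t)$ and $d=\sum_ju_j^2$. Thus $d=t^2+1$ in case~(i) and
$d=t^2$ in case~(ii), and $1\le\eta_j/\eta_{j+1}\le2$. Divide $N=r+1+d$
coordinates into sets $I_j^+,I_j^-$ of size $t$, for $1\le j\le J$, and a
remaining set $I_0$. Let
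\[
 \nu_i=\omega_j:=\frac{1-\eta_j}{r+1}\quad(i\in I_j^\pm),\qquad
 \nu_i=\frac1{r+1}\quad(i\in I_0).
\]
These weights have sum $(N-d)/(r+1)=1$. Put
$e_j^\pm=(\one_{I_j^+}\pm\one_{I_j^-})/\sqrt{2t}$, and let $e_0^+$ be the
normalized indicator of $I_0$. Consider the vectors
\[
 v,\qquad e_j^-\quad(j\le t^2),\qquad
 \sum_{j>t^2}u_je_j^-\quad\text{(in case (i) only)}.
\]
They form an orthonormal system of $d+1$ vectors. Let $\Pi$ be the projection
onto its orthogonal complement. Then $\Pi$ has rank $r$. Its diagonal entries
are $1-\nu_i-\eta_j$ on $I_j^\pm$ and $1-\nu_i$ on $I_0$, so
\begin{equation}\label{eq:diagonal}
 \Pi_{ii}=r\nu_i\qquad\text{for all }i.
\end{equation}
The frame does not depend on $\pi$.

We shall choose random integers $\alpha_0$ and $\alpha_j,\beta_j$
$(1\le j\le J)$. Given these, the vector $a$ is uniformly distributed subject to
having $\alpha_j\pm\beta_j$ ones in $I_j^\pm$ and $\alpha_0$ ones in total. Put
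$\kappa_j=\sqrt{\lambda t/(2\omega_j)}$ and $K=\diag(\kappa_j)$. The numbers
$\kappa_j$ are nonincreasing, $\eps t/4\le\kappa_j^2\le t$, and
\begin{equation}\label{eq:coordinates}
 \ip y{e_j^+}=\sqrt\lambda\,\frac{\alpha_j-\pi t}{\kappa_j},\qquad
 \ip y{e_j^-}=\sqrt\lambda\,\frac{\beta_j}{\kappa_j},\qquad
 \ip yv=\frac{\alpha_0-2\ip\eta\alpha}{r+1}-\pi.
\end{equation}
Here $\alpha=(\alpha_1,\ldots,\alpha_J)$ and $\eta=(\eta_1,\ldots,\eta_J)$.

To choose the $\alpha_j$, let $z\in\R^J$ have entries
$z_j=\ip v{e_j^+}=\sqrt{2t\omega_j}$. Both $\|z\|^2$ and $\|zz^T\|_\infty$ are at
most $2tJ/(r+1)\le1/4$. Define vectors in $\R^J$ by
\[
 b_0=\frac1t\sum_{j\le t^2}\mathbf e_j,\qquad
 b_j=\mathbf e_j-\frac{\eta_j}{\eta_{j+1}}\mathbf e_{j+1}\quad(1\le j<J),
\]
and let $b_J=\mathbf e_J$ in case~(i) and $b_J=0$ in case~(ii). Then
$2\ip\eta{b_0}=1$ and $\ip\eta{b_j}=0$ for $1\le j<J$. The matrix
\[
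 \mathcal N=\frac14\sum_{j=0}^JK^{-1}b_jb_j^TK^{-1}
\]
satisfies $\|\mathcal N\|_\infty\le12/(\eps t)\le1/32$.
Lemma~\ref{lem:bounded} therefore gives a random vector $X$ with covariance
$I-zz^T-\mathcal N$. Put $x=\pi t\one+KX$ and
\[
 \alpha_0=(r+1)\pi+2\ip\eta x+\zeta_0,\qquad
 \alpha=x+\sum_{j=0}^J\zeta_jb_j.
\]
In case~(i), we choose $\zeta_0,\ldots,\zeta_J$ by Lemma~\ref{lem:shaping},
conditionally on $x$, so that $\alpha_0,\ldots,\alpha_J$ are integers. In
case~(ii), we apply the lemma to $\alpha_0,\ldots,\alpha_{J-1}$ only and put
$\zeta_J=0$. In both cases
\begin{equation}\label{eq:telescoping}
 \alpha_0-2\ip\eta\alpha=(r+1)\pi-2\zeta_J\ip\eta{b_J}.
\end{equation}
In case~(ii) this reads $\sum_{j\ge1}\alpha_j=t\alpha_0-t(r+1)\pi$, so $\alpha_J$
is an integer as well. Since $\zeta$ has conditional mean zero,
\begin{equation}\label{eq:even}
 \E\alpha_0=\pi N,\qquad \E\alpha=\pi t\one,\qquad
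 \Cov(K^{-1}\alpha)=I-zz^T.
\end{equation}
Also $|\alpha_j-\pi t|\le2\sqrt t+6$ for $j\ge1$.

The $\beta_j$ are chosen independently of the $\alpha_j$. Put $\beta_j=0$ for
$j\le t^2$, which leaves nothing to do in case~(ii). In case~(i), restrict $u$,
$K$ and $\beta$ to the indices $j>t^2$. Then $u$ is a unit vector, and
$Q=I-uu^T$ satisfies $\|Q\|_\infty\le4$. Let
\[
 b_j'=\mathbf e_j-\frac{u_j\kappa_{j+1}}{u_{j+1}\kappa_j}\mathbf e_{j+1}
 \quad(t^2<j<J),\qquad b_J'=\mathbf e_J,\qquad
 \mathcal N'=\frac14\sum_jK^{-1}b_j'b_j'^{\,T}K^{-1}.
\]
Again $\|\mathcal N'\|_\infty\le1/32$, so $\|Q\mathcal N'Q\|_\infty\le1/2$. Since
$\ip{K^{-1}b_j'}u=0$ for $j<J$, we also have $\|\mathcal N'u\|=O(2^{-L/2})$. Take
$X'$ with covariance $I-Q\mathcal N'Q$ from Lemma~\ref{lem:bounded}, and use
Lemma~\ref{lem:shaping} to make
\[
 \beta=KQX'+\sum_j\zeta_j'b_j'
\]
an integer vector. Then $\E\beta=0$, $|\beta_j|\le8\sqrt t+6$, and, in operator
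norm,
\begin{equation}\label{eq:odd}
 \Cov(K^{-1}\beta)=Q-Q\mathcal N'Q+\mathcal N'=Q+O(2^{-L/2}).
\end{equation}

These counts are feasible. The choice of $t_0$ gives
$0\le\alpha_j\pm\beta_j\le t$. By~\eqref{eq:telescoping}, the number
$\alpha_0-2\sum_{j\ge1}\alpha_j$ of ones in $I_0$ lies between
$(r+1)\pi-2tJ-1\ge0$ and $(r+1)\pi+1\le N-2tJ$. By~\eqref{eq:even}, every $a_i$
has mean $\pi$.

It remains to estimate $\Delta=\E yy^T-\lambda\Pi$. Put $\delta=2^{-L/2}$ in
case~(i) and $\delta=0$ in case~(ii). Equations
\eqref{eq:coordinates}--\eqref{eq:odd} and the independence of the two choices
give, for $j,l\ge1$,
\[
 \ip{\Delta e_j^+}{e_l^+}=\ip{\Delta e_j^+}{e_l^-}=\ip{\Delta e_0^+}{e_l^-}=0,
 \qquad \ip{\Delta e_j^-}{e_l^-}=O(\delta),\qquad \|\Delta v\|=O(\delta).
\]
Since $v=\sum_jz_je_j^++(1-\|z\|^2)^{1/2}e_0^+$, it follows that
$\ip{\Delta e_0^+}{e_l^+}=O(\delta)$ for all $l\ge0$. Hence
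$\ip{\Delta f}g=O(\delta)$ whenever $f$ and $g$ are normalized indicators of
sets among $I_0,I_j^\pm$. The matrix $\Delta$ is invariant under permutations
within each of these sets, and its diagonal vanishes by~\eqref{eq:diagonal}.
Thus its off-diagonal entries are constant on each block, and all of them are
$O(\delta)$. We conclude that $\|\Delta\|_F/\lambda=O(r^2\delta)$. This is zero in
case~(ii), and is at most $e^{-cr}$ for large $r$ in case~(i).
\end{proof}

\section{Kernels with equal nontrivial singular values}\label{sec:kernels}

Fix $\eps\in(0,1/2)$, let $\tau\in[\eps,1-\eps]$, and let $s$ be as
in~\eqref{eq:flat}. In this section $k$ is large, implied constants depend only
on $\eps$, and all estimates are uniform in $\tau$. In particular,
$s\asymp k^{-1/2}$. We apply Proposition~\ref{prop:frames} with $\eps/2$ in
place of $\eps$.

A \emph{kernel} on a finite probability space $(\Omega,\mu)$ is a symmetric
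function $P\colon\Omega^2\to\R$. We regard it as an integral operator on
$L^2(\Omega)$, with Hilbert--Schmidt norm $\|P\|_2$. Write
$(f\otimes g)(x,y)=f(x)g(y)$. A kernel is \emph{flat of rank $j$} if it has the
form
\[
 \tau+s\sum_{i=2}^j\pm\,\phi_i\otimes\phi_i,
 \qquad\text{with }\one,\phi_2,\ldots,\phi_j\text{ orthonormal}.
\]

\begin{theorem}\label{thm:kernel}
There are $c>0$ and $k_0$, depending only on $\eps$, such that for $k\ge k_0$
some finite probability space carries a $\{0,1\}$-valued kernel $W$ and a flat
kernel $W_0$ of rank $k$ with $\|W-W_0\|_2\le e^{-ck}$.
\end{theorem}

A \emph{refinement} of $\Omega$ splits each point into finitely many points of
the same total measure. Sets, functions and kernels are carried over to the
refinement without a change of notation. A function on a refinement is
\emph{new} if it has mean zero on each original point. It is then orthogonal to
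every function on the original space. Consequently, if
$f_1,\ldots,f_r,g_1,\ldots,g_r$ are new and orthonormal, then adding
\begin{equation}\label{eq:pairs}
 s\sum_{l=1}^r(f_l\otimes g_l+g_l\otimes f_l)
\end{equation}
to a flat kernel of rank $j$ gives a flat kernel of rank $j+2r$.

The \emph{load} of a set $Y\subseteq\Omega^2$, with respect to $P$, is
$s^{-2}\int_YP(1-P)$. If $P$ is flat of rank $j$, then
\begin{equation}\label{eq:total-load}
 s^{-2}\int_{\Omega^2}P(1-P)=s^{-2}\bigl(\tau-\tau^2-(j-1)s^2\bigr)=k-j.
\end{equation}

\subsection{Rounding a rectangle}

A \emph{rectangle} for $P$ is a product $D\times E$ of disjoint subsets of
$\Omega$ on which $P(x,y)$ depends only on $x$ and lies in
$[\eps/2,1-\eps/2]$.

\begin{lemma}\label{lem:rectangle}
Let $D\times E$ be a rectangle whose load is a positive integer $r$. Suppose
that one frame of rank $r$ realizes every value of $P$ on $D\times E$ with error
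$\delta\le1/2$. Then there are a refinement, new orthonormal functions
$f_1,\ldots,f_r,g_1,\ldots,g_r$, and a kernel $P'$ with the following
properties. On $(D\times E)\cup(E\times D)$ the kernel $P'$ is
$\{0,1\}$-valued, elsewhere it equals $P$, and
\[
 \Bigl\|P'-P-s\sum_{l=1}^r(f_l\otimes g_l+g_l\otimes f_l)\Bigr\|_2\le\sqrt\delta.
\]
\end{lemma}
\begin{proof}
Let $(\nu,\Pi)$ be the frame, and let $\pi(x)$ be the value of $P$ on
$\{x\}\times E$. Split each point of $E$ in the proportions
$\nu_1,\ldots,\nu_N$. This divides $E$ into sets $E_1,\ldots,E_N$. Split each
$x\in D$ according to the outcomes of the random vector $a$ that realizes
$\pi(x)$, so that $a_1,\ldots,a_N$ become functions on $D$. Put
$P'(x,y)=P'(y,x)=a_i(x)$ for $x\in D$ and $y\in E_i$. On $D\times E$,
\[
 P'-P=\sum_iY_i\otimes\chi_i,\qquad
 Y_i=\sqrt{\mu(E_i)}\,(a_i-\pi)\one_D,\qquad
 \chi_i=\frac{\one_{E_i}}{\sqrt{\mu(E_i)}}.
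\]
The $Y_i$ are new and the $\chi_i$ are orthonormal. Integrating the definition
of realization over $D$ shows that the Gram matrix of the $Y_i$ is
$s^2(\Pi+\Delta)$, with $\|\Delta\|_F\le\delta$. Its trace is $rs^2$, so
$\tr\Delta=0$.

Take an orthonormal basis $w_1,\ldots,w_r$ of the range of $\Pi$, and put
\[
 g_l=\sum_iw_l(i)\chi_i,\qquad \tilde f_l=\sum_iw_l(i)Y_i.
\]
The $g_l$ are orthonormal, and they are new because $w_l\perp v$. Moreover,
\[
 \Bigl\|\sum_iY_i\otimes\chi_i-\sum_l\tilde f_l\otimes g_l\Bigr\|_2^2
 =s^2\tr\bigl((I-\Pi)\Delta\bigr)=-s^2\tr(\Pi\Delta)\le s^2\sqrt r\,\delta.
\]
The Gram matrix of the $\tilde f_l$ is $s^2(I+\Delta')$, with
$\|\Delta'\|_F\le\delta$. Applying $s^{-1}(I+\Delta')^{-1/2}$ to them gives new
orthonormal functions $f_l$, supported on $D$, such that
\[
 \sum_l\|\tilde f_l-sf_l\|_2^2=s^2\|(I+\Delta')^{1/2}-I\|_F^2\le s^2\delta^2.
\]
The two errors are orthogonal and $rs^2\le1/4$. The squared error on
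$D\times E$ is therefore at most $\delta/2$, and the same holds on $E\times D$.
\end{proof}

\subsection{An initial flat kernel}

Rectangles do not meet the diagonal, so the initial kernel must already be
$\{0,1\}$-valued there. Put
\[
 t=\lfloor k^{1/8}\rfloor,\qquad b=\lceil1/(st)\rceil.
\]

\begin{proposition}\label{prop:initial}
For large $k$ there are a number $\pi=\tau+O(s)$ with $tb\pi\in\Z$, a finite
probability space $\Omega=\Omega_0\,\dot\cup\,\Omega_1$, and a flat kernel $P$
of rank $|\Omega|\equiv k\pmod2$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\mu(\Omega_0)\asymp s$, and $P$ is $\{0,1\}$-valued on
$\Omega_0\times\Omega_0$.
\item The set $\Omega_1$ is divided into $O(1)$ blocks, and each block into
three parts. Each part has measure $\asymp1$ and consists of an odd number of
points, all of measure $s/\pi$.
\item If $x$ and $y$ lie in the same block, then $P(x,y)=0$ for $x=y$ and
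$P(x,y)=\pi$ for $x\ne y$.
\item If $x$ lies outside a block, then $P(x,\cdot)$ is constant on that block,
with value $\tau+O(\sqrt s)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The small set $\Omega_0$ will absorb two real quantities, the excess measure
and the excess trace. Put $\gamma=1+4/\eps$. Choose $h\equiv k\pmod2$, bounded
in terms of $\eps$, with $(2h^3)^{1/4}+1\le h/(12\gamma)$. There is a symmetric
$(0,1)$ matrix $H$ of order $h$, with exactly $\lfloor h/2\rfloor$ ones on the
diagonal, such that
\begin{equation}\label{eq:quasirandom}
 \|H-\tau\one\one^T\|\le\frac h{12\gamma}.
\end{equation}
Indeed, choose the entries above the diagonal independently, with mean $\tau$.
The centered off-diagonal part $Y$ satisfies $\E\tr Y^4\le2h^3$, and the
diagonal contributes at most $1$ to the norm.

Since $1/(tb)\le s$, we can choose a multiple $\pi$ of $1/(tb)$ with
\[
 \Lambda:=\frac{\pi-\tau}s\in[3h,3h+1].
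\]
Choose $w_+\in[s,3s)$ such that $h-1+(w_+-\tau)/s$ is an even integer. Next
choose a multiple $\ell$ of $4$ such that
\[
 w_-:=1-w_+-\frac{\ell s}\pi\in\Bigl[s,\,s+\frac{4s}\pi\Bigr).
\]
Put $w=w_++w_-$. Let $\Omega_1$ consist of $\ell$ points of measure $s/\pi$, and
let $\Omega_0$ be the index set of $H$. Distribute the measure $w_+$ evenly over
the indices with $H_{xx}=1$, and $w_-$ evenly over the others. Then
$|\Omega|=\ell+h\equiv k\pmod2$. Each point of $\Omega_0$ has measure between
$s/h$ and $3\gamma s/h$.

By~\eqref{eq:quasirandom}, the kernel $H-\tau$ has operator norm at most $s/4$ on
$L^2(\Omega_0)$. Let $\mathrm{Id}$ be the kernel of the identity, so that
$\mathrm{Id}(x,y)=\delta_{xy}/\mu(x)$. On $L^2(\Omega_0)$, the operator
\[
 Z=\tfrac12\bigl(\mathrm{Id}+s^{-1}(H-\tau)-\one\otimes\one\bigr)
\]
has eigenvalues $z_1,\ldots,z_h\in[1/4,3/4]$. Let $\psi_1,\ldots,\psi_h$ be
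corresponding orthonormal eigenfunctions. We have
\[
 2\tr Z=h+\frac{w_+-\tau w}s-w,\qquad
 \Lambda(1-w)=\ell-\frac{\tau(1-w)}s.
\]
Therefore
\begin{equation}\label{eq:d}
 d:=\frac{\Lambda-1}2(1-w)+\tr Z
 =\frac12\Bigl(\ell+h-1+\frac{w_+-\tau}s\Bigr)
\end{equation}
is an integer. The first expression shows that $h<d\le3h$.

Divide $\Omega_1$ into blocks indexed by
$(\xi_1,\ldots,\xi_d)\in\{\pm1\}^d$, and each block into three parts. We make
all part sizes odd and within $2$ of each other, and give the same size to two
blocks that differ only in $\xi_d$. This is possible because $\ell/2$ and
$3\cdot2^{d-1}$ are both even. Thus (b) holds. We regard the $\xi_i$ as
functions on $\Omega_1$.

We now construct $u_1,\ldots,u_d$, constant on blocks, such that
$\one,u_1,\ldots,u_d$ are orthonormal in $L^2(\Omega)$ and
\begin{equation}\label{eq:u}
 \sum_iu_i\otimes u_i=Z\quad\text{on }\Omega_0\times\Omega_0,\qquad
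 \sum_iu_i^2=\frac{\Lambda-1}2\quad\text{on }\Omega_1.
\end{equation}
On $\Omega_0$, put $u_i=\sqrt{z_i}\,\psi_i$ for $i\le h$. For $i>h$, put $u_i=0$
on $\Omega_0$ and $z_i=0$. Since $|\int_{\Omega_0}u_i|\le\sqrt w$, the Gram matrix
that $\one,u_1,\ldots,u_{d-1}$ must have on $\Omega_1$ is
\[
 \Gamma=\diag(1,1-z_1,\ldots,1-z_{d-1})+o(1).
\]
Its first diagonal entry is $\mu(\Omega_1)$. The Gram matrix of
$\one,\xi_1,\ldots,\xi_{d-1}$ on $\Omega_1$ is $I+o(1)$. Orthonormalize these
functions by the Gram--Schmidt process, and then apply the lower triangular
Cholesky factor of $\Gamma$. The function $\one$ is unchanged, and we obtain
functions $u_i=\sqrt{1-z_i}\,\xi_i+o(1)$, for $i<d$, with the required Gram
matrix. They do not depend on $\xi_d$.

The function $\rho=(\Lambda-1)/2-\sum_{i<d}u_i^2$ on $\Omega_1$ differs from a
constant by $o(1)$. By~\eqref{eq:d},
\[
 \int_{\Omega_1}\rho=\frac{\Lambda-1}2(1-w)-(d-1)+\tr Z=1.
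\]
Hence $\rho>0$, and we may put $u_d=\xi_d\sqrt\rho$ on $\Omega_1$. This function
has norm one. Being odd in $\xi_d$, it is orthogonal to
$\one,u_1,\ldots,u_{d-1}$. Thus \eqref{eq:u} holds.

Finally, define
\[
 P=(\tau+s)\,\one\otimes\one+2s\sum_{i=1}^du_i\otimes u_i-s\,\mathrm{Id}.
\]
Its eigenvalues are $\tau$ on $\one$, $s$ on the $u_i$, and $-s$ on the
orthogonal complement. So $P$ is flat of rank $|\Omega|$. By~\eqref{eq:u}, it
equals $H$ on $\Omega_0\times\Omega_0$, which gives~(a). At distinct points of
one block it equals $\tau+s\Lambda=\pi$. On the diagonal of $\Omega_1$ it equals
$\pi-s/(s/\pi)=0$. This gives~(c). Property~(d) holds because $u_i=O(1)$ on
$\Omega_1$ and $u_i=O(s^{-1/2})$ on $\Omega_0$.
\end{proof}

\subsection{Integral loads and the final rounding}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Start with the kernel $P$ from Proposition~\ref{prop:initial}. The original
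points of $\Omega_1$ become sets under refinement, and we call them
\emph{classes}. List the parts as $U_1,\ldots,U_T$, where $T=O(1)$. Order the
blocks linearly, and order the three parts of each block cyclically. Write
$U_l^+$ for the successor of $U_l$ in its block.

We begin with the rectangles of small load. If $U_l$ has $2a_l+1$ classes,
choose a tournament on them in which every in-degree is $a_l$. After a
refinement we may choose a set $S_l\subseteq U_l^+$ of any prescribed measure up
to $\mu(U_l^+)$. For a class $C\subseteq U_l$, let $D_C$ be the union of $S_l$
and the in-neighbors of $C$. Then $P=\pi$ on $D_C\times C$, and this rectangle
has load
\[
 r_l=(1-\pi)\Bigl(\frac{a_l}\pi+\frac{\mu(S_l)}s\Bigr).
\]
Choose $\mu(S_l)\le bs/(1-\pi)=o(1)$ so that $r_l$ is an integer congruent to
$-1$ modulo $b$. Then $t(r_l+1)\pi\in\Z$. Also $r_l\asymp\sqrt k$, so
$t^3=o(r_l)$. By Proposition~\ref{prop:frames}(ii), these rectangles can be
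rounded with error zero.

Next let $D_l$ be the union of $\Omega_0$, the set $U_l^+\setminus S_l$, and all
blocks preceding the block of $U_l$. By (b)--(d), the product $D_l\times U_l$ is
a rectangle with load $v_l\asymp k$. The rectangles $D_C\times C$ and
$D_l\times U_l$, together with their transposes, partition the set where
$P\notin\{0,1\}$. Hence \eqref{eq:total-load} gives
\begin{equation}\label{eq:sum-loads}
 \sum_l(2a_l+1)r_l+\sum_lv_l=\frac{k-j}2,
\end{equation}
where $j$ is the rank of $P$. Since $j\equiv k\pmod2$, the sum of the $v_l$ is
an integer.

The individual $v_l$ need not be integers. We correct this using the set
$\Omega_0$, which is common to all $D_l$. Let $\theta_l$ be the fractional part
of $v_1+\cdots+v_l$. Since $\theta_0=\theta_T=0$, we may read the indices modulo
$T$. Put $R=\lfloor\min_lv_l/8\rfloor\asymp k$. After a refinement, divide $U_l$
into three sets $U_l',U_l'',U_l'''$ whose products with $D_l$ have loads
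\[
 2R+\theta_l,\qquad 2R+1-\theta_{l-1},\qquad v_l-4R-1-\theta_l+\theta_{l-1}.
\]
The third number is an integer, and it is at least $R$.

Split each point of $U_l'$ into two equal halves, and let $g_l'$ take the values
$\pm\mu(U_l')^{-1/2}$ on the halves and zero elsewhere. Define $g_l''$ on $U_l''$
in the same way. Split each point of $\Omega_0$ into $2^T$ equal points indexed
by sign vectors, and let $f_l$ be $\mu(\Omega_0)^{-1/2}$ times the $l$th sign on
$\Omega_0$ and zero elsewhere. Put
\[
 g_l=\sqrt{\theta_l}\,g_l'+\sqrt{1-\theta_l}\,g_{l+1}'',\qquad
 P_1=P+s\sum_{l=1}^T(f_l\otimes g_l+g_l\otimes f_l).
\]
The functions $f_l,g_l$ are new and orthonormal, so $P_1$ is flat of rank
$j+2T$. The difference $P_1-P$ is $O(\sqrt s)$ pointwise, and it vanishes
outside $\Omega_0\times\Omega_1$ and its transpose. In particular, the
rectangles $D_C\times C$ are unaffected.

Let $E$ be either half of $U_l'$, that is, a set on which $g_l'$ has a fixed
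nonzero value. On $D_l\times E$, the difference $P_1-P$ is a multiple of
$f_l(x)$. Thus $D_l\times E$ is a rectangle for $P_1$. Since $f_l$ is new,
\[
 \int_{D_l\times E}P_1(1-P_1)
 =\int_{D_l\times E}P(1-P)-\int_{D_l\times E}(P_1-P)^2
 =s^2\Bigl(R+\frac{\theta_l}2\Bigr)-s^2\frac{\theta_l}2=s^2R.
\]
In the same way, each half of $U_l''$ gives a rectangle of load $R$. The kernel
is unchanged on $D_l\times U_l'''$. We have replaced the $T$ large rectangles by
$5T$ rectangles whose loads are integers and at least $R$.

Now apply Lemma~\ref{lem:rectangle} to all the rectangles in turn. Use
Proposition~\ref{prop:frames}(ii) for the rectangles $D_C\times C$, and
Proposition~\ref{prop:frames}(i) for the other $5T$. The rectangles and their
transposes are disjoint, so no step affects the hypotheses of a later one. The
final kernel $W$ is $\{0,1\}$-valued. Let $W_0$ be the sum of $P_1$ and the
terms~\eqref{eq:pairs} supplied by these steps. It is flat.
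By~\eqref{eq:sum-loads}, the loads of the rounded rectangles have sum
$(k-j)/2-T$, so $W_0$ has rank $k$. Only $5T$ steps contribute an error, whence
$\|W-W_0\|_2\le5Te^{-c'R}$ for some $c'=c'(\eps)>0$. Since $R\asymp k$, the
theorem follows.
\end{proof}

\section{Maximum norms at prescribed order and size}\label{sec:graphs}

We use Mirsky's inequality~\cite{HornJohnson2013}: the Euclidean distance
between the ordered singular value lists of two matrices is at most the
Frobenius distance between the matrices. Lists are padded with zeros when
necessary.

\begin{proof}[Proof of Theorem~\ref{main:size}]
Fix a finite $e^{-k}$-net in $[\eps,1-\eps]$, and apply Theorem~\ref{thm:kernel}
at each of its points. We may assume $c\le1$. Given $\tau=2m/n^2$, let $\tau'$
be a nearest point of the net, and let $W$ be the corresponding kernel. The
singular value list of $W$ is within $O(e^{-ck})$ of~\eqref{eq:flat}. Also
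$|\int W-\tau|=O(e^{-ck})$, since a flat kernel for $\tau'$ has integral $\tau'$.

Replace each point $x$ by $\mu(x)n+O(1)$ vertices, with $n$ vertices in total.
Join two distinct vertices when $W=1$ at the corresponding pair of points. As
$n\to\infty$, the normalized singular value list of this graph converges in
Euclidean norm to the list of $W$. The absence of loops does not matter, because
it changes the adjacency matrix by at most $\sqrt n$ in Frobenius norm. The edge
density converges to $\int W$. Since the net is finite, the convergence is
uniform in $\tau$.

For large $n$ we can therefore reach size exactly $m$ by adding or deleting
$O(e^{-ck}n^2)$ edges. This moves the normalized list by $O(e^{-ck/2})$. After
decreasing $c$, we obtain~\eqref{eq:main-spectrum}.

The $\ell_p$ norm of the list~\eqref{eq:flat} is $F_{p,k}(\tau)^{1/p}$, and
$\|x\|_p\le\sqrt k\,\|x\|_2$ for $x\in\R^k$ and $p\ge1$. A further decrease of
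$c$ gives the lower bound in~\eqref{eq:main-size}. The upper bound
is~\eqref{eq:upper}.
\end{proof}

To locate $\tau_{p,k}$ we use \cite[Lemma~2.2]{Lin2026}. It states that
$\tau_{p,k}$ increases with $p$, and that $z=1/\tau_{p,k}-1$ is the unique
solution in $(0,1)$ of
\begin{equation}\label{eq:z}
 (k-1)^{1-p/2}z^{p/2-1}(1-z)=2,
\end{equation}
whose left-hand side decreases in $z$.

\begin{proof}[Proof of the upper bound in Theorem~\ref{main:order}]
If $p\le2-2/\log k$ and $k$ is large, then
\begin{equation}\label{eq:a}
 (k-1)^{1-p/2}\ge(k-1)^{1/\log k}>8/3.
\end{equation}
The left-hand side of~\eqref{eq:z} then exceeds $2$ at $z=1/4$. Hence
\begin{equation}\label{eq:range}
 1/2<\tau_{p,k}<4/5.
\end{equation}
Apply Theorem~\ref{main:size} with $\eps=1/5$, letting $n\to\infty$ and
$2m/n^2\to\tau_{p,k}$. This gives $\mathfrak m_{p,k}\ge C_{p,k}-e^{-ck}$.
\end{proof}

\section{Arithmetic lower bounds for the deficit}\label{sec:deficit}

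If a graph is close to equality in~\eqref{eq:upper}, then subtracting its
density from every entry of $A$ nearly lowers the rank from $k$ to $k-1$. This
forces the density to be close to a ratio of two integer determinants. We
make this quantitative by summing over minors, as in the volume sampling method
of~\cite{DRVW2006}. An arithmetic gap of similar size was obtained for
projection constants in~\cite{STW2026}.

For a square matrix $B$, let $\mathcal E_k(B)$ be the $k$th elementary symmetric
function of its squared singular values.

\begin{lemma}\label{lem:minors}
If $A$ is a square $(0,1)$ matrix and $\tau>0$, then
\[
 \mathcal E_k(A-\tau\one\one^T)\ge
 \tau^2\dist(1/\tau,\mathcal Q_k)^2\,\mathcal E_k(A).
\]
\end{lemma}
\begin{proof}
By the Cauchy--Binet formula, $\mathcal E_k(B)$ is the sum of the squares of the
$k\times k$ minors of $B$. Suppose that a minor of $A$ equals $b\ne0$. Hadamard's
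inequality gives $|b|\le k^{k/2}$. The corresponding minor of
$A-\tau\one\one^T$ is $b-\tau a$, where the integer $a$ is the sum of the
cofactors of the submatrix. Thus
$|b-\tau a|\ge\tau|b|\dist(1/\tau,\mathcal Q_k)$. Square this inequality and sum
over the nonzero minors.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main:order}]
Write $q=p/2$, $F=F_{p,k}$ and $\tau_*=\tau_{p,k}$. For a graph $G$ of order
$n\ge k$, put
\[
 x_i=\frac{\sigma_i}n,\qquad \tau=\frac{2m}{n^2},\qquad
 R=\sum_{i>k}x_i^2,\qquad \bar b=\frac1{k-1}\sum_{i=2}^kx_i^2,\qquad
 \mathcal D=C_{p,k}^p-\sum_{i=1}^kx_i^p.
\]
Recall that $x_1\ge\tau$. After division by $n^p$,
\cite[Theorem~3.1]{Lin2026} states that
\begin{equation}\label{eq:lin}
\begin{split}
 \mathcal D\ge{}&F(\tau_*)-F(x_1)+q[4(k-1)]^{1-q}(x_1-\tau+R)\\
 &+\frac{q(1-q)}2\,4^{2-q}\sum_{i=2}^k(x_i^2-\bar b)^2.
\end{split}
\end{equation}
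For $1/2\le x<1$ we have $x^{p-2}\le[x(1-x)]^{q-1}$, so \eqref{eq:a} gives
\[
 F''(x)\le p(p-1)x^{p-2}-p(k-1)^{1-q}[x(1-x)]^{q-1}\le-1.
\]
For $0\le x\le1/2$ we have $F(1/2)-F(x)\ge2^{-p}-x^p\ge(1/2-x)^2$. Together these
give $F(\tau_*)-F(x)\ge(x-\tau_*)^2/4$ on $[0,1]$. Therefore \eqref{eq:lin}
implies
\begin{equation}\label{eq:defect}
 \mathcal D\ge\frac{(x_1-\tau_*)^2}4+\frac{x_1-\tau+R}2
 +\frac1{\log k}\sum_{i=2}^k(x_i^2-\bar b)^2.
\end{equation}

Suppose first that $\mathcal D\le k^{-3}$. Then $x_1$ and $\tau$ are within
$O(\sqrt{\mathcal D})$ of $\tau_*$. By~\eqref{eq:range},
\[
 (k-1)\bar b=\tau-x_1^2-R\ge\frac4{25}-o(1).
\]
Also $x_i^2=\bar b+o(1/k)$ for $2\le i\le k$. Hence $x_i^2\ge1/(7k)$ for all
$i\le k$, and
\[
 \mathcal E_k(A/n)\ge(7k)^{-k}.
\]
Let $y_1\ge y_2\ge\cdots$ be the singular values of
$B=(A-\tau\one\one^T)/n$. Then $\sum_iy_i^2=\tau-\tau^2\le1/4$. Since $B$ is a
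rank-one perturbation of $A/n$, we have $y_i\ge x_{i+1}$. Thus
\[
 \sum_{i\ge k}y_i^2\le\tau-\tau^2-\sum_{i=2}^kx_i^2
 =x_1^2-\tau^2+R\le4\mathcal D.
\]
Every monomial of $\mathcal E_k(B)$ contains an index $i\ge k$, so
\[
 \mathcal E_k(B)\le4\mathcal D\,\mathcal E_{k-1}(B)
 \le\frac{4\mathcal D}{4^{k-1}(k-1)!}.
\]
Lemma~\ref{lem:minors} and the inequality $k^k\le e^kk!$ now give
\[
 \tau^2\dist(1/\tau,\mathcal Q_k)^2\le16k\,(7e/4)^k\,\mathcal D.
\]
Since $|1/\tau-1/\tau_*|=O(\sqrt{\mathcal D})$, we obtain
\begin{equation}\label{eq:distance}
 \dist(1/\tau_*,\mathcal Q_k)^2=O\bigl(k(7e/4)^k\,\mathcal D\bigr),
\end{equation}
with an absolute implied constant. If $\mathcal D>k^{-3}$, then
\eqref{eq:distance} holds trivially, because the distance is at most $1/2$.

Finally, $1\le C_{p,k}\le C_{1,k}\le\sqrt k$, so the mean value theorem gives
\[
 \mathcal D\le2\sqrt k\,\Bigl(C_{p,k}-\frac{S_{p,k}(G)}n\Bigr).
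\]
As $7e/4<5$, every graph satisfies
$C_{p,k}-S_{p,k}(G)/n\ge5^{-k}\dist(1/\tau_*,\mathcal Q_k)^2$ once $k$ is large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:sharp}]
By Theorem~\ref{main:order}, it is enough to show that
\begin{equation}\label{eq:separation}
 \dist(1/\tau_{p,k},\mathcal Q_k)\ge k^{-k-2}
\end{equation}
in the stated cases. Solving~\eqref{eq:z} for $p$ gives
\[
 p=2-\frac{2\log(2/(1-z))}{\log((k-1)/z)}.
\]
For $1\le p\le2-2/\log k$, the variable $z$ lies between $1/4$ and
$(\sqrt k-1)/(\sqrt k+1)$, and there $|dp/dz|=O(\sqrt k)$. The interval $[1,2]$
contains at most $2k^k$ points of $\mathcal Q_k$. So the exponents in this range
that violate~\eqref{eq:separation} have measure $O(k^{-3/2})$. The
Borel--Cantelli lemma gives the first assertion.

For $p=1$ we have $1/\tau_{1,k}=2(k-\sqrt k)/(k-1)$. Its distance from a
fraction with denominator $b\ge1$ is $|2b\sqrt k-a|/((k-1)b)$ for some integer
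$a$. If $k$ is not a square, then $|4b^2k-a^2|\ge1$, and hence
$|2b\sqrt k-a|\ge1/(4b\sqrt k+1)$. For $b\le k^{k/2}$ and large $k$, this
gives~\eqref{eq:separation}.
\end{proof}

\section{Further questions}\label{sec:questions}

Our results do not give the exact value of $\mathfrak m_{p,k}$. They also say
nothing about small $k$, since the threshold $k_0$ in the proof is large. Three
problems remain in the regime of large $k$.

\begin{problem}
Is $-\log(C_{1,k}-\mathfrak m_{1,k})$ of order $k\log k$ for nonsquare $k$?
What is the corresponding order for almost every $p\in(1,2)$?
\end{problem}
Proposition~\ref{prop:frames} gains a bounded number of binary digits for each
unit of rank. Reaching $k\log k$ would seem to require blocks with much larger
determinants.

\begin{problem}
For which rational $\tau$ is there a $\{0,1\}$-valued flat kernel of rank $k$ on
a finite probability space? Does one exist for each fixed rational
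$\tau\in(0,1)$ and all large $k$?
\end{problem}
By Theorem~\ref{main:order}, the equality $\mathfrak m_{p,k}=C_{p,k}$ requires
$1/\tau_{p,k}\in\mathcal Q_k$. For each large $k$ it can therefore hold at only
finitely many exponents $p\le2-2/\log k$.

\begin{problem}
Determine the size of $C_{p,k}-\mathfrak m_{p,k}$ for $2-2/\log k<p<2$.
\end{problem}
This window contains the exponent at which Tur\'an graphs are
extremal~\cite{Lin2026}. There $\tau_{p,k}=1-1/k$, so the density is no longer
bounded away from $1$, as Theorem~\ref{main:size} requires.

\end{document}
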